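\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\title{Jackson's inequality on the hypercube via quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanisvili, Vershynin and Xie proved that for every $c_1<1/2$ there is a function on $\{0,1\}^n$ whose uniform distance from the polynomials of degree $c_1n$ is at least a constant multiple of its sensitivity. We give a short proof. The function is the Hamming distance to the nodes of a quadrature formula supplied by Carath\'eodory's theorem, and one application of Jensen's inequality bounds the error. The proof uses no packing and no counting of sign patterns. It treats all $n\ge1$ at once and gives the explicit constant $\epsilon^2/(4\ln(1/\epsilon))$, where $\epsilon=1/2-c_1$. It also yields the applications to approximate degree, to the reverse Bernstein inequality, and to arbitrary subspaces. Finally, we shorten the proof of the same authors' upper bound for high degrees and lower its constant from $3$ to $2$.
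\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sensitivity and uniform approximation}
Throughout, $X$ is a uniform random point of $\{0,1\}^n$, and $\|f\|_1=\E|f(X)|$, $\|f\|_\infty=\max_x|f(x)|$. We write $|x|$ for the Hamming weight, $\dist$ for the Hamming distance, and $x^j$ for $x$ with its $j$th coordinate flipped. The polynomials of degree at most $d$ are the linear combinations of the Walsh functions $W_S(x)=(-1)^{\sum_{j\in S}x_j}$ with $|S|\le d$. They form a space of dimension $\binom{n}{\le d}=\sum_{j\le d}\binom nj$. The \emph{approximation error} and the \emph{sensitivity} of $f:\{0,1\}^n\to\R$ are
\[
E_d^n(f)=\inf_{\deg(g)\le d}\|f-g\|_\infty
\qquad\text{and}\qquad
s(f)=\max_x\sum_{j=1}^n|f(x)-f(x^j)|.
\]

A Jackson inequality bounds the first quantity by a multiple of the second. Wagner \cite{Wag} showed that $E_0^n(f)\le s(f)$ for every $f$. For Boolean $f$ the multiple decays like a power of $d$; as observed in \cite{IVX}, this is equivalent to Huang's sensitivity theorem \cite{Hua}.

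\subsection{The lower bound for low-degree polynomials}
The main theorem of Ivanisvili, Vershynin and Xie \cite[Theorem~1]{IVX} says that for real-valued functions there is no decay, even at degree $0.499n$. We prove it with an explicit constant. Fix $c_1\in(0,1/2)$ and put
\begin{equation}\label{constants}
\epsilon=\frac12-c_1,\qquad c_2=\frac{\epsilon^2}{4\ln(1/\epsilon)}.
\end{equation}

\begin{theorem}[Inapproximability of a distance function]\label{main}
For every $n\ge1$ there is a function $f:\{0,1\}^n\to\R$ with $s(f)>0$ and
\[
E^n_{c_1n}(f)\ge c_2\,s(f).
\]
One can take $f(x)=\dist(x,A)$ for a suitable nonempty set $A\subset\{0,1\}^n$.
\end{theorem}

The proof in \cite{IVX} packs the cube with Hamming balls and puts a hat function of either sign on each ball. It then counts the sign patterns of polynomials by Schl\"afli's bound for hyperplane arrangements. Entropy estimates show that there are too few patterns when $n$ is large, and small $n$ are handled separately. We know of no other proof in the literature. The counting could be replaced by Lorentz's bound \cite{Lor}, which \cite{IVX} uses for symmetric functions. That route still needs the packing, an estimate of its size, a choice of signs, and a Lipschitz function with those signs.

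Our argument needs none of these. The mean of a low-degree polynomial is a weighted average of its values on one fixed set $A$ of exponentially small density. The distance to $A$ vanishes on $A$ but has mean of order $n$. Hence it is far from every such polynomial.

The ingredients are classical, and our contribution is to bring them to this problem. Positive quadrature formulas with few nodes go back to Tchakaloff \cite{Tch}. On the cube they are the $d$-wise independent distributions of small support; see Koller and Megiddo \cite{KM}. The principle that quadrature errors bound uniform approximation errors from below, up to a factor $2$, is Novak's \cite{Nov}. The distance to the nodes is the standard test function for integration of Lipschitz functions; see Sukharev \cite{Suk}. Our estimate of its mean is a form of the sphere-covering bound of coding theory; see Bazzi \cite{Baz} for covering by $d$-wise independent distributions. We assume no result from these papers.

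\subsection{Approximate degree and the reverse Bernstein inequality}
Two applications are given in \cite{IVX}, and both follow directly from the new construction. Let $\widetilde{\deg}(F)$ be the least $d$ with $E_d^n(F)\le1/3$.

\begin{corollary}[Bounded sensitivity and linear approximate degree]\label{adeg}
For every $n\ge1$ there is $F:\{0,1\}^n\to[-1,1]$ with
\[
s(F)\le 2/c_2\qquad\text{and}\qquad E^n_{c_1n}(F)\ge1-e^{-\epsilon^2n/2}.
\]
\end{corollary}

Thus $\widetilde{\deg}(F)>c_1n$ for large $n$, and the same holds with any threshold in $(0,1)$ in place of $1/3$. This rules out every inequality $s(F)\ge h(\widetilde{\deg}(F))$ with $h\to\infty$, which is \cite[Corollary~2]{IVX}. (The example there has error exactly $1$ for large $n$, but this conclusion does not need that.)

Next let $\Delta u(x)=\sum_j(u(x)-u(x^j))$. Mendel and Naor \cite{MN} studied the reverse Bernstein inequality $\|\Delta u\|_p\ge c\,d\,\|u\|_p$ for functions $u$ with spectrum above level $d$. Heilman and Ivanisvili \cite{HI} recently disproved it for $1<p<2$. Its failure for $p=1$ and $d=c_1n$ is \cite[Corollary~3]{IVX}, where it is proved by duality. We write a counterexample in terms of the quadrature weights.

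\begin{corollary}[Failure of the reverse Bernstein inequality in $L^1$]\label{bern}
For every $n\ge1$ there is a nonzero $u\in\operatorname{span}\{W_S:|S|>c_1n\}$ with $\|u\|_1\ge c_2\|\Delta u\|_1$.
\end{corollary}

\subsection{The lower bound for low-dimensional subspaces}
Like the original proof, ours extends to every space of the same dimension. The next statement is \cite[Theorem~4]{IVX} without the assumption that $n$ is large.

\begin{theorem}[Inapproximability by an arbitrary subspace]\label{width}
Let $n\ge1$, and let $V$ be a linear space of real functions on $\{0,1\}^n$ with $\dim V\le\binom{n}{\le c_1n}$. Then some $f$ with $s(f)>0$ satisfies
\[
\inf_{g\in V}\|f-g\|_\infty\ge c_2\,s(f).
\]
\end{theorem}

\subsection{The upper bound for high-degree polynomials}
The upper bounds of \cite{IVX} for high degrees all come from a kernel estimate, \cite[Theorem~6]{IVX}. It is independent of the results above, and it too has a short proof.

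\begin{theorem}[Approximation by radial kernels]\label{kernel}
Let $h$ be a univariate polynomial of degree at most $d$ with $\E h(|X|)=1$. For $f:\{0,1\}^n\to\R$ put $Tf(x)=\E\big[f(X)\,h(\dist(x,X))\big]$. Then
\[
E_d^n(f)\le\|f-Tf\|_\infty\le\frac{2s(f)}{n+1}\,\E\Big[|X|\cdot\big|h(|X|)\big|\Big].
\]
\end{theorem}

The factor in \cite{IVX} is $3/n$ in place of $2/(n+1)$. We keep their idea of averaging over monotone paths. Estimating each step from both of its ends removes their alternating weights, their case distinction, and their use of Wagner's theorem.

\section{Proofs}

\subsection{Proof of Theorem~\ref{main}}\label{mainproof}
Let $N=\binom{n}{\le c_1n}$. Markov's inequality for $e^{2\epsilon(n-2|X|)}$ and the bound $\cosh t\le e^{t^2/2}$ give the usual Hoeffding estimate
\begin{equation}\label{hoeffding}
2^{-n}N=\P\{n-2|X|\ge2\epsilon n\}\le e^{-4\epsilon^2n}\cosh^n(2\epsilon)\le e^{-2\epsilon^2n}.
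\end{equation}

Carath\'eodory's theorem states that a point in the convex hull of a subset of $\R^{N-1}$ is a convex combination of at most $N$ points of that subset. Apply it to the mean of the vectors $(W_S(x))_{1\le|S|\le c_1n}\in\R^{N-1}$ over $x\in\{0,1\}^n$. We obtain a set $A\subset\{0,1\}^n$ with $1\le|A|\le N$ and a random point $Y$ with values in $A$ such that
\begin{equation}\label{quadrature}
\E g(Y)=\E g(X)\qquad\text{whenever }\deg(g)\le c_1n.
\end{equation}

Let $f(x)=\dist(x,A)$. This function changes by at most $1$ along an edge, so $s(f)\le n$. Since $f(Y)=0$, every $g$ of degree at most $c_1n$ satisfies
\begin{equation}\label{test}
\E f(X)=\E(f-g)(X)-\E(f-g)(Y)\le2\|f-g\|_\infty.
\end{equation}
On the other hand, Jensen's inequality with $\theta=\epsilon^2$ gives
\begin{equation}\label{jensen}
\theta^{\E f(X)}\le\E\,\theta^{f(X)}\le\sum_{a\in A}\E\,\theta^{\dist(X,a)}
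=|A|\Big(\frac{1+\theta}{2}\Big)^n\le e^{-\epsilon^2n},
\end{equation}
where the last step uses \eqref{hoeffding} and $1+\theta\le e^{\epsilon^2}$. Taking logarithms, we get $\E f(X)\ge2c_2n$. As $f$ vanishes on $A$, it is not constant, so $s(f)>0$. Finally, \eqref{test} yields $E^n_{c_1n}(f)\ge c_2n\ge c_2s(f)$. \qed

\begin{remark}
The choice $\theta=\epsilon^2$ was made for brevity. Let $H$ be the binary entropy. For large $n$, the proof in \cite{IVX} allows any constant $p/2$ in place of $c_2$, where $0<p<1/2$ and $H(p)+H(c_1)<1$. Our proof gives these constants for every $n$. Take $\theta=p/(1-p)$, so that $1+\theta=2^{H(p)}\theta^p$, and replace \eqref{hoeffding} by the standard bound $N\le2^{nH(c_1)}$. Then \eqref{jensen} becomes $\theta^{\E f(X)}\le\theta^{pn}$, that is, $\E f(X)\ge pn$.
\end{remark}

\subsection{Proof of Corollary~\ref{adeg}}
Keep $f$, $Y$ and $\theta=\epsilon^2$ from the proof of Theorem~\ref{main}. Put $m=c_2n$ and $F=2\min\{f/m,1\}-1$. Then $|F|\le1$ and $s(F)\le2n/m=2/c_2$. Since $\theta^m=e^{-\epsilon^2n/2}$, Markov's inequality and \eqref{jensen} give
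\[
\P\{f(X)\le m\}\le\theta^{-m}\,\E\,\theta^{f(X)}\le e^{-\epsilon^2n/2}.
\]
We have $F(Y)=-1$, and $F=1$ wherever $f>m$. By \eqref{quadrature}, every $g$ of degree at most $c_1n$ therefore satisfies
\[
2\|F-g\|_\infty\ge\E F(X)-\E F(Y)\ge2\big(1-e^{-\epsilon^2n/2}\big),
\]
as required. \qed

\subsection{Proof of Corollary~\ref{bern}}
With the same $f$ and $Y$, let $\rho(x)=2^n\,\P\{Y=x\}$. By \eqref{quadrature}, the function $1-\rho$ lies in $\operatorname{span}\{W_S:|S|>c_1n\}$. Since $\Delta W_S=2|S|W_S$, this space contains a unique $u$ with $\Delta u=1-\rho$. Clearly $\|\Delta u\|_1\le2$. Now $f\rho=0$, the operator $\Delta$ is self-adjoint, and $\|\Delta f\|_\infty\le s(f)\le n$. Hence
\[
2c_2n\le\E f(X)=\E\big[f(X)\Delta u(X)\big]=\E\big[u(X)\Delta f(X)\big]\le n\|u\|_1.
\]
So $u\ne0$ and $\|u\|_1\ge2c_2\ge c_2\|\Delta u\|_1$. \qed

\subsection{Proof of Theorem~\ref{width}}
The space $V$ may not contain the constants, so we adapt the usual proof of Carath\'eodory's theorem. Call $w:\{0,1\}^n\to[0,\infty)$ \emph{admissible} if
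\[
\sum_xw(x)\le1\qquad\text{and}\qquad\sum_xw(x)g(x)=\E g(X)\quad\text{for all }g\in V.
\]
The constant function $2^{-n}$ is admissible. Choose an admissible $w$ whose support has the fewest points.

Suppose that this support has more than $N=\binom{n}{\le c_1n}$ points. Since $\dim V\le N$, there is a nonzero $v$, vanishing off the support, with $\sum_xv(x)g(x)=0$ for all $g\in V$. After a change of sign we may assume $\sum_xv(x)\ge0$, so $v$ takes a positive value. Let $t=\min\{w(x)/v(x):v(x)>0\}$. Then $w-tv$ is admissible and has smaller support, a contradiction.

Thus $w$ vanishes outside some set $A$ of $N$ points. (When $V$ contains the constants, $w$ is a probability distribution, so this also proves \eqref{quadrature} from scratch.) For $f=\dist(\cdot,A)$ and every $g\in V$,
\[
\E f(X)=\E(f-g)(X)-\sum_{a\in A}w(a)(f-g)(a)\le2\|f-g\|_\infty.
\]
The estimate \eqref{jensen} used only that $1\le|A|\le N$. As before, $\E f(X)\ge2c_2n$ and $0<s(f)\le n$, and the theorem follows. \qed

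\subsection{Proof of Theorem~\ref{kernel}}
For each $y$ the function $x\mapsto\dist(x,y)$ has degree $1$. So $\deg(Tf)\le d$, which gives the first inequality.

Fix $x$ and flip its coordinates one at a time in a uniformly random order. This gives a path $x=Z_0,Z_1,\dots,Z_n$, where $Z_k$ is uniform on the sphere of radius $k$ about $x$. Put $a_j=\E|f(Z_j)-f(Z_{j-1})|$. Given $Z_{j-1}$, the point $Z_j$ is uniform among $n-j+1$ of its neighbors, so $(n-j+1)a_j\le s(f)$. Given $Z_j$, the point $Z_{j-1}$ is uniform among $j$ of its neighbors, so $ja_j\le s(f)$. Adding these bounds gives $a_j\le2s(f)/(n+1)$, and therefore
\[
\E|f(x)-f(Z_k)|\le\frac{2k}{n+1}\,s(f),\qquad 0\le k\le n.
\]
Since $\dist(x,X)$ has the law of $|X|$ and $\E h(|X|)=1$, we conclude that
\[
|f(x)-Tf(x)|\le\sum_{k=0}^n\P\{|X|=k\}\,|h(k)|\;\E|f(x)-f(Z_k)|
\le\frac{2s(f)}{n+1}\,\E\Big[|X|\cdot\big|h(|X|)\big|\Big]
\]
for every $x$. \qed

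\end{document}
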